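\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand*\C{\mathbb{C}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\A{\mathcal{A}}
\newcommand*\M{\mathcal{M}}
\newcommand*\R{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\av}{av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Formality of divisor complements in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple normal crossing divisors in abelian varieties whose complement is formal.
The criterion involves only the classes of the components. It is necessary for every divisor, and it is also sufficient for every curve in an abelian surface.
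Finally, we decide $k$-formality of elliptic arrangements for all $k$.
\end{abstract}
\maketitle

\section*{Introduction}

Smooth projective varieties are formal \cite{DGMS}, but their open subsets need not be \cite{Morgan}.
Formality is known for complements of plane curves \cite{CM,Macinic}, and it follows from purity for complements of hyperplane and toric arrangements \cite{Dupont16}.

Open subsets of abelian varieties behave differently.
The configuration space of three points on an elliptic curve is not formal \cite{Bez,DPS}, and a graphic elliptic arrangement is $1$-formal exactly when the graph has no triangles \cite{BMPP,Pag}.
Pagaria \cite{Pag} asked which elliptic arrangements are formal, and when their model and their cohomology have the same resonance varieties.

We study these questions for an arbitrary divisor $D$ in an arbitrary abelian variety.
If the complement is formal, then the variety is isogenous to a product, and components of $D$ coming from distinct factors span the classes of all the others.
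If $D$ has simple normal crossings, this condition is equivalent to formality and to the tangent cone formula (Theorem~\ref{thm:main}).
For other divisors we prove the converse only in dimension two.

The obstruction comes from generic vanishing \cite{Schnell}.
We turn it into the exactness of a linear complex, as in \cite{LP}, and then use the Lie algebra of Lefschetz operators, as in \cite{LL}.
The converse is a many-factor version of Hattori's description of generic hyperplane arrangements \cite{Hattori}.
Its geometric step is an inclusion--exclusion in the spirit of \cite{DK}.

The classification is stated in Section~\ref{sec:div}, and necessity is proved in Section~\ref{sec:obs}.
In Section~\ref{sec:formal} we compute the cohomology algebra in the product situation and prove formality.
Section~\ref{sec:ell} gives the exact degree of formality of every elliptic arrangement.

\section{Divisors in abelian varieties}\label{sec:div}
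\subsection{Definitions}
All coefficients are complex; formality does not depend on the field of characteristic zero \cite{Sullivan}.
Let $B$ be an abelian variety of dimension $n$, let $D$ be a reduced divisor with components $D_1,\dots,D_l$, and put $X=B\setminus D$.
A \emph{quotient} of $B$ is a quotient by an abelian subvariety.
Every effective divisor is the pullback of an ample divisor on a quotient, and this quotient is determined by its class.

\begin{defi}
The divisor $D$ is \emph{split} if there are quotients $B_1,\dots,B_r$ of $B$ and components $\Theta_1,\dots,\Theta_r$ of $D$ such that:
\begin{enumerate}
\item the map $B\to B_1\times\dots\times B_r$ is surjective;
\item each $\Theta_j$ is the pullback of an ample divisor on $B_j$;
\item each class $[D_i]\in H^2(B)$ is a linear combination of $[\Theta_1],\dots,[\Theta_r]$.
\end{enumerate}
\end{defi}

A morphism of commutative differential graded algebras (cdga) is a \emph{$k$-isomorphism} if it is bijective on $H^{\le k}$ and injective on $H^{k+1}$.
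A cdga is \emph{$k$-formal} if a zig-zag of $k$-isomorphisms joins it to its cohomology.
For a connected cdga $A$ set
\begin{align*}
\R^i(A)&=\{z\in H^1(A)\mid H^i(A,d+z)\ne0\},\\
\mathcal V^i(X)&=\{L\in \operatorname{Hom}(\pi_1X,\C^*)\mid H^i(X;L)\neq0\}.
\end{align*}
If $A$ is a finite dimensional model of $X$, the exponential identifies the germ of $\R^i(A)$ at $0$ with the germ of $\mathcal V^i(X)$ at $1$ \cite[Theorem~B]{DP}.
We say that $X$ satisfies the \emph{tangent cone formula} if the same holds for $\R^i(H^\bullet(X))$, for all $i$.

\subsection{The classification}

\begin{thm}\label{thm:main}
Consider the following conditions:
\begin{enumerate}[(a)]
\item $X$ is formal;
\item $X$ satisfies the tangent cone formula;
\item $D$ is split.
\end{enumerate}
For every divisor $D$ we have $(a)\Rightarrow(b)\Rightarrow(c)$.
If $D$ has simple normal crossings, or if $n=2$, the three conditions are equivalent.
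\end{thm}

The implication $(a)\Rightarrow(b)$ is the result of \cite{DP} just quoted.

\begin{example}
If all the components are ample, for instance if $B$ is simple, then $D$ is split exactly when their classes are proportional.
In $E\times E$, the union of an irreducible ample curve $C$ and a horizontal fibre has non-formal complement.
After adding a vertical fibre, the complement is formal exactly when $[C]$ is a combination of the two fibres.
\end{example}

\begin{example}
An elliptic arrangement is split exactly when its distinct directions are linearly independent, and then it has normal crossings.
So the three conditions are equivalent for all elliptic arrangements.
Condition $(b)$ says that the model of \cite{Bibby,Dupont15} and its cohomology have the same resonance varieties in all degrees.
Indeed, these varieties are stable under the action of $\C^*$ by weights, so they are determined by their germs at $0$.
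\end{example}

\section{The obstruction to formality}\label{sec:obs}
In this section we assume $(b)$.
We use it only for local systems coming from $B$, and only to compare vanishing in all degrees up to a given one.
If $D$ is pulled back from an ample divisor $D'\subset B'$, then $X$ is homeomorphic to the product of $B'\setminus D'$ and a real torus.
By the K\"unneth formula we may therefore assume that $D$ is ample.

\subsection{The pure cohomology}
Put $V=H^1(B)$ and $\Lambda=H^\bullet(B)=\bigwedge V$.
Let $R=\Lambda/I$ be the image of $\Lambda$ in $H^\bullet(X)$.
We recall some facts from \cite{Deligne}.
One has $R^j=W_jH^j(X)$, so Deligne's multiplicative splitting makes $R$ a direct summand of the $\Lambda$-module $H^\bullet(X)$.
The ideal $I$ is a Hodge substructure with no non-zero classes of type $(p,0)$; in particular $R^n\neq0$.
Its part of degree two is the span $K$ of the classes $[D_i]$.
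Moreover $R^{>n}=0$, because $X$ is affine.

For a perverse sheaf $P$ on an abelian variety $B$, consider the rank one local systems $L$ with $H^k(B,P\otimes L)\ne0$.
They form a finite union of translates of character groups of quotients of $B$, each of codimension at least $2|k|$ \cite{Schnell}.
Apply this to the direct image of $\C_X[n]$.
Together with $(b)$, it gives the following for $i\le n$.
\begin{itemize}
\item[$(\ast)$] The cone $\{z\in V\mid H^i(R,z)\neq0\}$ lies in a finite union of subspaces $H^1(B')$. Each $B'$ is a quotient of dimension at most $i$, and $H^{\le i}(X;L)\ne0$ for all rank one local systems $L$ pulled back from $B'$.
\end{itemize}

We need a form of the acyclicity lemma.

\begin{lemma}\label{lem:acyclic}
Let $F$ be a bounded complex of finite free modules over a regular domain, placed in degrees at most $n$.
Suppose that $H^j(F\otimes\kappa(\mathfrak p))=0$ for all primes $\mathfrak p$ of height less than $2(n-j)$.
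Then $H^j(F)=0$ for $j<n$, and $H^n(F)$ is torsion free.
\end{lemma}

\begin{proof}
Let $H^i(F)$ be the first non-zero cohomology module, and let $\mathfrak p$ be an associated prime of it, of height $h$.
Then
\[H^{i-h}(F\otimes\kappa(\mathfrak p))\simeq\operatorname{Ext}^i(\kappa(\mathfrak p),F_{\mathfrak p})=\operatorname{Hom}(\kappa(\mathfrak p),H^i(F)_{\mathfrak p})\ne0 .\]
Hence $h\ge2(n-i+h)$, which forces $i=n$ and $h=0$.
\end{proof}

Let $\Phi\subset\Lambda^n$ be the orthogonal of $I\cap\Lambda^n$ for the Poincar\'e pairing, so that $\Phi\simeq(R^n)^*$.

\begin{lemma}\label{lem:Phi}
A homogeneous $a\in\Lambda$ belongs to $I$ if and only if $a\Phi=0$.
For every $z\in V$ there is a non-zero $\varphi\in\Phi$ with $z\varphi=0$.
\end{lemma}

\begin{proof}
Let $F=R\otimes\C[V]$ be the complex whose fibre at $z$ is $(R,z)$.
By $(\ast)$, Lemma~\ref{lem:acyclic} applies to $F$.
An element of $R^j$ killed by $V$ gives a cocycle of polynomial degree zero.
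Coboundaries have positive polynomial degree, so the element vanishes if $j<n$.
Thus $a\in\Lambda^j$, with $j\le n$, belongs to $I$ exactly when $a\Lambda^{n-j}\subset I$.
By Poincar\'e duality this means $a\Phi=0$.
For $j>n$ both conditions always hold.

The module $H^n(F)$ is non-zero and torsion free, so all its fibres $R^n/zR^{n-1}$ are non-zero.
A non-zero linear form on this fibre is the required $\varphi$.
\end{proof}

\subsection{The algebra of divisor classes}
We view $\eta\in\Lambda^2$ also as the map $V^*\to V$, $w\mapsto\iota_w\eta$.
The class $\theta=[D]$ is invertible.
Set $T_\eta=\eta\theta^{-1}\in\operatorname{End}V$.
This operator is self-adjoint for the symplectic form $(v,v')=\langle\theta^{-1}v,v'\rangle$.

\begin{lemma}\label{lem:algebra}
The operators $T_\eta$, for $\eta\in K$, form a commutative algebra with unit.
\end{lemma}

\begin{proof}
Identify the elements of $\Lambda$ with multiplication operators.
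Let $f$ be the dual Lefschetz operator of $\theta$, with the sign for which
\begin{equation}\label{eq:comm}
[f,v]=\iota_{\theta^{-1}v},\qquad[\iota_{\theta^{-1}v},\eta]=T_\eta v\qquad(v\in V).
\end{equation}
The space $\Phi$ is killed by $K$.
It lies in the middle degree and $\theta\in K$, so it is also killed by $f$.

Fix $z\in V$ and choose $\varphi$ as in Lemma~\ref{lem:Phi}.
If $v\varphi=0$, then \eqref{eq:comm} gives $\iota_{\theta^{-1}v}\varphi=0$ and $(T_\eta v)\varphi=0$ for all $\eta\in K$.
If also $v'\varphi=0$, then $\varphi$ is killed by the anticommutator of $\iota_{\theta^{-1}v}$ and $v'$, which is the scalar $(v,v')$.
Therefore $(z,T_\eta T_{\eta'}z)=0$ for all $z\in V$ and $\eta,\eta'\in K$.
This says that $T_\eta T_{\eta'}$ equals its adjoint $T_{\eta'}T_\eta$.

By \eqref{eq:comm} we have $[[f,\eta],v]=T_\eta v$.
So $[[f,\eta],\eta']$ is the multiplication by the class $\eta''$ obtained from $\eta'$ by the derivation extending $T_\eta$.
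It satisfies
\[T_{\eta''}=T_\eta T_{\eta'}+T_{\eta'}T_\eta=2T_\eta T_{\eta'}.\]
Since $\eta''$ kills $\Phi$, it belongs to $K$ by Lemma~\ref{lem:Phi}.
The unit is $T_\theta$.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(c)$]
The operators $T_{[D_i]}$ are real, preserve $V^{1,0}$, and are Hermitian for the metric given by $\theta$.
By Lemma~\ref{lem:algebra} their common eigenspaces give a decomposition $V=U_1\oplus\dots\oplus U_r$ into real Hodge structures, and
\[K=\C\eta_1\oplus\dots\oplus\C\eta_r\]
with $\eta_j\in\bigwedge^2U_j$ non-degenerate.
Put $\dim U_j=2n_j$.

We first show that $U_j$ comes from a quotient.
Let $s$ generate $\bigwedge^{n_j}U_j^{1,0}$ and let $z\in U_j^{0,1}$.
Then $zs\in\bigwedge^{n_j+1}U_j\subset\eta_j\Lambda$, so $zs=0$ in $R$.
The class $s$ is non-zero in $R$, and it does not lie in $zR$ because of its Hodge type.
Thus $H^{n_j}(R,z)\neq0$.
By $(\ast)$ we get $U_j^{0,1}\subset H^1(B_j)$ for a quotient $B_j$ of dimension at most $n_j$.
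Taking conjugates, $U_j=H^1(B_j)$.
In particular $B\to\prod_jB_j$ is an isogeny.

It remains to find the components $\Theta_j$.
Let $p\colon X\to B_j$ be the projection and let $u\colon p(X)\to B_j$ be the open inclusion.
The map $X\to p(X)$ is smooth with connected fibres, so the shifted pullback is fully faithful on perverse sheaves \cite[Proposition~4.2.5]{BBD}.
By adjunction, $Rp_*\C[n_j]$ lies in non-negative perverse degrees and
\[{}^p\mathcal H^0(Rp_*\C[n_j])={}^p\mathcal H^0(Ru_*\C[n_j]).\]

Suppose that the complement $i\colon Z\to B_j$ of $p(X)$ has codimension at least two.
Then $i^!\C[n_j]$ lies in perverse degrees at least two, so the sheaf above is $\C_{B_j}[n_j]$.
For a general $L$ on $B_j$, generic vanishing now gives $H^{<n_j}(X;L)=0$ and $H^{n_j}(X;L)=H^{n_j}(B_j;L)=0$.
This contradicts $(\ast)$.

Hence $Z$ contains a prime divisor, whose preimage $\Theta_j$ is a component of $D$.
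Its class is a non-zero element of $K\cap\bigwedge^2U_j=\C\eta_j$.
So $D$ is split.
\end{proof}

\section{Formality of split divisors}\label{sec:formal}
\subsection{The cohomology algebra}
Here the factors need not be abelian.
For $j\in[r]$ let $\bar Y_j$ be a connected smooth projective variety of dimension $n_j\ge1$.
Let $\Theta_j\subset\bar Y_j$ be a smooth ample divisor and put $Y_j=\bar Y_j\setminus\Theta_j$.
For $S\subset[r]$ write $\bar Y_S$ and $Y_S$ for the products over $S$, and put $n(S)=\sum_{j\in S}n_j$.

For $i\in[l]$ let $S_i\subset[r]$ be non-empty, and let $D_i\subset\bar Y_{S_i}$ be a smooth ample divisor whose class vanishes in $H^2(Y_{S_i})$.
Assume that the sum of the pullbacks of all the $\Theta_j$ and $D_i$ is a simple normal crossing divisor.
For $I\subset[l]$ and $S\supset S(I):=\bigcup_{i\in I}S_i$, set
\[X_{S,I}=Y_S\setminus\bigcup_{i\in I}D_i,\qquad X=X_{[r],[l]}.\]
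The variety $X_{S,I}$ is affine of dimension $n(S)$.
We regard its de Rham algebra $\Omega(X_{S,I})$ as a subalgebra of $\Omega(X)$.

Choose a closed $1$-form $e_i$ on $Y_{S_i}\setminus D_i$ with residue $1$ along $D_i$.
Call the pair $(S,I)$ \emph{connected} if the hypergraph with vertex set $S$ and edges $S_i$, $i\in I$, is connected.
Call $I\neq\emptyset$ \emph{connected} if $(S(I),I)$ is.
For such an $I$, with $S=S(I)$, choose a space $V_I$ of closed forms mapping isomorphically onto a complement, in $H^{n(S)}(X_{S,I})$, of the part of degree $n(S)$ of
\begin{equation}\label{eq:dec}
\sum_{J\subsetneq I}H^\bullet(X_{S,J})\cdot\textstyle\bigwedge(e_i\mid i\in I\setminus J).
\end{equation}

Let $G=\bigotimes_\lambda G^\lambda$ be the tensor product of the following graded commutative algebras.
Each factor has a support $S_\lambda$ and a set of divisors $I_\lambda$.
\[\begin{array}{c|c|c|c}
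G^\lambda&H^\bullet(Y_j)&\bigwedge(e_i)&\text{the free algebra on }V_I\\ \hline
S_\lambda&\{j\}&S_i&S(I)\\ \hline
I_\lambda&\emptyset&\{i\}&I
\end{array}\]
The algebra $G$ is multigraded by the vector $\sigma=(\sigma_\lambda)$ of the degrees in the factors.
Let $S(\sigma)$ and $I(\sigma)$ be the unions of the $S_\lambda$ and of the $I_\lambda$ with $\sigma_\lambda>0$.
We call $\sigma$ \emph{independent} if
\begin{equation}\label{eq:hall}
\sum_{S_\lambda\subset S}\sigma_\lambda\le n(S)\qquad\text{for all }S\subset[r].
\end{equation}
Let $\bar G$ be the quotient of $G$ by the sum of the components $G_\sigma$ with $\sigma$ dependent.

\begin{thm}\label{thm:product}
The variety $X$ is formal and $H^\bullet(X)\simeq\bar G$.
\end{thm}

\subsection{Three lemmas}

\begin{lemma}\label{lem:one}
Each $Y_j$ is formal.
\end{lemma}

\begin{proof}
Drop the index, and let $i$ be the inclusion of $\Theta$ and $\eta$ its class.
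Morgan's model \cite{Morgan} is $H^\bullet(\bar Y)\oplus H^\bullet(\Theta)\omega$, with differential $\pm i_*$.
The weak and hard Lefschetz theorems give $\operatorname{im}i_*=\eta H^\bullet(\bar Y)$, and dually $\ker i^*=\ker\eta$.
The ideal generated by $\omega$ and $\eta$ is $\eta H^\bullet(\bar Y)\oplus(\operatorname{im}i^*)\omega$.
It is therefore acyclic, and the quotient has zero differential.
\end{proof}

\begin{lemma}\label{lem:model}
There is a multigraded cdga $\M$, obtained from $G$ by freely adjoining generators, with a quasi-isomorphism $\M\to\bar G$ extending the projection.
It can be chosen so that each new generator of multidegree $\sigma$ has degree at least $n(S(\sigma))$.
\end{lemma}

\begin{proof}
View $\sigma$ as a multiset with $\sigma_\lambda$ copies of $\lambda$.
Give each $j$ a set of $n_j$ slots, and allow a copy of $\lambda$ to occupy a slot of any $j\in S_\lambda$.
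By Hall's theorem, \eqref{eq:hall} describes the independent sets of the resulting transversal matroid.
This matroid has no loops, and
\[\rk\sigma=\min_S\Big(n(S)+\sum_{S_\lambda\not\subset S}\sigma_\lambda\Big).\]
If $S$ attains the minimum, every element with $S_\lambda\not\subset S$ is a coloop.
Hence $\rk\sigma=n(S(\sigma))$ when the matroid on $\sigma$ is connected and dependent.

We construct $\M$ by induction on $|\sigma|=\sum\sigma_\lambda$.
We use only generators whose multidegree $\tau$ is connected and dependent, and whose degree is at least $\rk\tau$.
Let $\M$ be the algebra built before reaching $\sigma$.
If $\sigma$ is independent, then $\M_\sigma=\bar G_\sigma$.

Let $\sigma$ be dependent and disconnected.
If a circuit contains one copy of $\lambda$ and not another, exchanging the two gives a circuit that meets it.
So the copies of $\lambda$ are all coloops or all lie in one component.
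Write $\sigma=\sigma_0+\sigma_1+\dots+\sigma_s$, where $\sigma_0$ consists of the coloops and the others are the remaining components.
The parts involve disjoint sets of factors, and each new generator of multidegree at most $\sigma$ involves only one part.
Thus $\M_\sigma=\bigotimes_a\M_{\sigma_a}$, which is acyclic because $\M_{\sigma_1}$ is.

Let $\sigma$ be dependent and connected.
A monomial $gw_1\cdots w_t$ of $\M_\sigma$, with $g\in G_{\tau_0}$ and $w_b$ a new generator of multidegree $\tau_b$, has degree at least $|\tau_0|+\sum_{b\ge1}\rk\tau_b$.
This exceeds $\rk\sigma$, by dependence if $t=0$ and by connectedness if $t>0$.
We kill $H^\bullet(\M_\sigma)$ by adjoining generators of multidegree $\sigma$, and these have degree at least $\rk\sigma$.
\end{proof}

Fix $I\ne\emptyset$ and $S=S(I)$.
For $J\subset I$ put
\[C_J=\Omega(X_{S,J})\otimes\textstyle\bigwedge(\varepsilon_i\mid i\in I\setminus J),\]
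with $\varepsilon_i$ closed of degree one.
Restriction of forms and the substitutions $\varepsilon_i\mapsto e_i$ make these complexes into a commutative cube.
Let $P=\bigoplus_{J\subsetneq I}C_J[\,|I\setminus J|-1]$ be the total complex of the cube without its last vertex.

\begin{lemma}\label{lem:cube}
The map $P\to\Omega(X_{S,I})$ is bijective on $H^k$ for $k<n(S)$ and injective on $H^{n(S)}$.
\end{lemma}

\begin{proof}
Its cone is the total complex of the whole cube.
This is the complex of global sections of a complex $\mathcal C$ of fine sheaves on $Y_S$.
At a point of $D_i$, the maps in direction $i$ are quasi-isomorphisms on stalks, because the crossings are normal and $e_i$ has non-zero residue.
Hence $\mathcal C$ has acyclic stalks along $D=\bigcup_{i\in I}D_i$.
Outside $D$, replacing $\varepsilon_i$ with $\varepsilon_i-e_i$ shows that $\mathcal C$ is quasi-isomorphic to the constant sheaf in degree zero.

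So the cone has cohomology $H^k(Y_S,D\cap Y_S)$.
Put $\Theta=\bar Y_S\setminus Y_S$.
By duality for normal crossing pairs, this group is dual to $H^{2n(S)-k}(\bar Y_S\setminus D,\Theta\setminus D)$.
The divisor $D$ is ample on $\bar Y_S$, so the last pair is affine and the group vanishes for $k<n(S)$.
\end{proof}

\subsection{Formality result}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
In $G$, replace each $H^\bullet(Y_j)$ with its bigraded minimal model \cite{HS}, graded so that the map to $H^\bullet(Y_j)$ preserves multidegrees.
The new algebra maps to $G$ by a surjective quasi-isomorphism.
Hence the differentials of the generators in Lemma~\ref{lem:model} lift one after the other.
We obtain a multigraded cdga $\widetilde\M$, quasi-isomorphic to $\bar G$.

We define $\phi\colon\widetilde\M\to\Omega(X)$ so that $\widetilde\M_\sigma$ maps to $\Omega(X_{S(\sigma),I(\sigma)})$.
On the model of $H^\bullet(Y_j)$ use a quasi-isomorphism to $\Omega(Y_j)$, which exists by Lemma~\ref{lem:one}.
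Send $e_i$ and $V_I$ to the chosen forms.
If $w$ is a new generator of multidegree $\sigma$, then $\phi(dw)$ is a closed form of degree greater than $n(S(\sigma))$ on the affine variety $X_{S(\sigma),I(\sigma)}$.
It is exact there, and we let $\phi(w)$ be a primitive.

Let $\widetilde\M_{S,I}$ and $\bar G_{S,I}$ be the sums of the components with $S(\sigma)\subset S$ and $I(\sigma)\subset I$.
We prove by induction on $|S|+|I|$ that $\phi$ induces an isomorphism $\bar G_{S,I}\to H^\bullet(X_{S,I})$.
If $(S,I)$ is disconnected, both sides are tensor products and the K\"unneth formula applies.
The case $S=\{j\}$, $I=\emptyset$ holds by construction.

So let $I$ be connected and $S=S(I)$.
By \eqref{eq:hall} we have $\bar G_{S,I}=\bar G'\oplus V_I$, where $\bar G'$ is spanned by the monomials without a factor from $V_I$.
In a non-zero monomial of $\bar G'$, the factors from spaces $V_{J_1},\dots,V_{J_t}$ have pairwise disjoint supports, again by \eqref{eq:hall}.
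Since $I$ is connected, $J_1\cup\dots\cup J_t\ne I$.
Therefore
\[\bar G'=\sum_{J\subsetneq I}\bar G_{S,J}\cdot\textstyle\bigwedge(e_i\mid i\in I\setminus J).\]

Form the complex $P'$ like $P$, with $\widetilde\M_{S,J}$ in place of $\Omega(X_{S,J})$.
By induction $P'\to P$ is a quasi-isomorphism.
So the map of Lemma~\ref{lem:cube} factors as
\[H^\bullet(P)\simeq H^\bullet(P')\twoheadrightarrow\bar G'\to H^\bullet(X_{S,I}).\]
The last two spaces vanish in degrees above $n(S)$.
By Lemma~\ref{lem:cube}, the last arrow is injective, and it is surjective in degrees below $n(S)$.
Its image is \eqref{eq:dec}, and $V_I$ supplies a complement in degree $n(S)$.
Hence $\phi$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$ for normal crossings]
Formality descends along finite coverings \cite{MSZ}.
After an isogeny we may thus assume $B=B_0\times B_1\times\dots\times B_r$, with $\Theta_j$ pulled back from a smooth ample divisor on $B_j$.
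Any other component has class $\sum_jc_{ij}[\Theta_j]$, with $c_{ij}\ge0$ because it is nef.
It is pulled back from an ample divisor on the product of the $B_j$ with $c_{ij}>0$.
Hence $X$ is the product of $B_0$ and a variety as in Theorem~\ref{thm:product}.
\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$ for $n=2$]
If $D$ is not ample, it is smooth and the previous case applies.
Otherwise $X$ has the homotopy type of a $2$-complex, so it is enough to prove $1$-formality \cite{Macinic}.
We show that the Malcev Lie algebra has a quadratic presentation.

This Lie algebra is the completed holonomy Lie algebra of Morgan's model of an embedded resolution of $D$ \cite{Morgan,PS}.
The relations dual to the exceptional classes express the meridians of the exceptional curves through those of the components passing through the corresponding point.
We are left with the generators $H_1(B)$ and $t_1,\dots,t_l$, and with the relations:
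\begin{enumerate}
\item $[v,v']=\sum_i[D_i](v,v')\,t_i$ for $v,v'\in H_1(B)$;
\item $[v,t_i]=0$ for $v$ coming from the normalization of $D_i$;
\item some linear relations among the $[t_i,t_{i'}]$ with $D_i\cap D_{i'}\ne\emptyset$.
\end{enumerate}
Number the components so that $D_j=\Theta_j$ for $j\le r$.

If $r=1$, every $t_i$ commutes with $H_1(B)$.
Take a symplectic basis $a_1,b_1,a_2,b_2$, and use (1) to eliminate $t_1=[a_1,b_1]-s$, where $s$ is a combination of the other $t_i$.
The quadratic relations left in (1) and (2) include $[a_1,b_1]=[a_2,b_2]$, and they force this element to be central.
So we can replace $t_1$ with $-s$ in (2) and (3), and all relations become quadratic.

If $r=2$, take bases $a_j,b_j$ of the summands $H_1(B_j)$ and eliminate $t_j=[a_j,b_j]-s_j$ for $j=1,2$.
Here $s_j$ involves only fibres over $B_j$ and ample components.
By (2), $t_i$ commutes with $a_j$ and $b_j$ unless $D_i$ is a fibre over $B_j$.
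The relations (2) for $t_1$ and $t_2$ then follow from the quadratic ones.
Distinct fibres over $B_j$ are disjoint, so in (3) we can replace $t_j$ with $-s_j$.
Again all relations become quadratic.
\end{proof}

\section{\texorpdfstring{$k$}{k}-formality for elliptic arrangements}\label{sec:ell}
\subsection{The criterion}
An elliptic arrangement $\A$ in $E^n$ is a finite set of fibres $D_i$ of primitive characters $\alpha_i\in\Z^n$.
Its complement is denoted by $M(\A)$.
Let $\Gamma$ be the set of its distinct directions, with representatives $\alpha_\gamma\in U=\C^n$, and put $m=|\Gamma|$.
Each $u\in U$ gives two classes $x_u,y_u$ of degree one in $\Lambda=H^\bullet(E^n)$.
We write $x_\gamma,y_\gamma$ for those of $\alpha_\gamma$, and $\theta_\gamma=x_\gamma y_\gamma$.

\begin{thm}\label{thm:k}
For every $k\ge1$ the following are equivalent:
\begin{enumerate}[(a)]
\item $M(\A)$ is $k$-formal;
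\item every relation $\sum a_\gamma\theta_\gamma=0$ with $a_\gamma\in\Lambda^{\le k}$ is a $\Lambda$-linear combination of the relations $x_\gamma\theta_\gamma=0$, $y_\gamma\theta_\gamma=0$ and $\theta_\delta\theta_\gamma-\theta_\gamma\theta_\delta=0$;
\item the Hilbert series of $\Lambda/(\theta_\gamma\mid\gamma\in\Gamma)$ is congruent to $(1+2t)^m(1+t)^{2n-2m}$ modulo $t^{k+3}$.
\end{enumerate}
\end{thm}

In particular, $k$-formality depends only on the projective configuration $\Gamma$.

We use the model of \cite{Bibby,Dupont15}, namely
\[A^{p,q}=\bigoplus_{\rk W=q}H^p(W)\otimes OS_W .\]
Here $W$ runs over the layers (the components of intersections of divisors), and $OS_W$ is the top part of the local Orlik--Solomon algebra.
The differential combines the Orlik--Solomon boundary with the Gysin maps.
Suppose that a layer $L$ meets a divisor of direction $\gamma$ transversally in $\nu$ components.
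These are translates of each other, so each Gysin map to $L$ is the multiplication by $\theta_\gamma/\nu$.

\subsection{Regular configurations}
Let now $\Gamma$ be any list of non-zero vectors of $U$, and define
\[K(\Gamma)=\Lambda\otimes\textstyle\bigwedge(\omega_\gamma\mid\gamma\in\Gamma)\big/(x_\gamma\omega_\gamma,\,y_\gamma\omega_\gamma),\qquad d\omega_\gamma=\theta_\gamma .\]
The generator $\omega_\gamma$ has degree one and weight two, while $x_u$ and $y_u$ have weight one.
We write $K_q$ for the part with $q$ factors $\omega$, and $H_q$ for the corresponding homology.
For $J\subset\Gamma$, the contraction $\Gamma/J$ is the image of $\Gamma\setminus J$ in $U/\langle J\rangle$.

Let $N=\ker(\C^\Gamma\to U)$ and $\Lambda_N=\bigwedge(N\otimes\C^2)$.
The algebra $T=H^\bullet(E\setminus0)^{\otimes\Gamma}$ is a graded $\Lambda_N$-module.
Call $\Gamma$ \emph{$k$-regular} if $\Tor_1^{\Lambda_N}(T,\C)$ vanishes in weights at most $k+2$.
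By considering a minimal resolution, this is equivalent to
\begin{equation}\label{eq:reg}
\Tor_q^{\Lambda_N}(T,\C)_{\rho+q}=0\qquad\text{for }q\ge1,\ \rho\le k+1 .
\end{equation}

The complex $K$ of the standard basis of $\C^\Gamma$ is a resolution of $T$.
Its summand containing $\prod_{\gamma\in I}\omega_\gamma$ is free over $\Lambda_N$ when $I$ is independent in $U$.
Tensoring this resolution with $\C$ over $\Lambda_N$ gives $K(\Gamma)$, up to an exterior factor if $\Gamma$ does not span $U$.
Up to that factor, we get
\begin{equation}\label{eq:tor}
H_q(K(\Gamma))=\Tor_q^{\Lambda_N}(T,\C)\quad\text{if $\Gamma$ has no circuit of size at most }q .
\end{equation}
Thus $(b)$ says that $\Gamma$ is $k$-regular.
So does $(c)$, which says that the minimal free cover of $T$ is bijective in weights at most $k+2$.

\begin{lemma}\label{lem:contr}
Let $\Gamma$ be $k$-regular, with $k\ge0$.
Then every $\Gamma/\gamma$ is $(k-1)$-regular, and $\Gamma$ has no circuit of size at most $k+2$.
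\end{lemma}

\begin{proof}
Let $S=\C[N\otimes\C^2]$, and let $\xi_\gamma,\zeta_\gamma\in S$ be the two coordinates indexed by $\gamma$.
The groups dual to those in \eqref{eq:reg} are computed by the Cartan complex
\[C=T^*\otimes S=\bigotimes_{\gamma\in\Gamma}\big(S^2\xrightarrow{(\xi_\gamma,\zeta_\gamma)}S\big),\]
with homological degree $\rho$ and polynomial degree $q$.
So $H_\rho(C)$ is concentrated in polynomial degree zero for $\rho\le k+1$.

The list $\Gamma/\gamma$ has the same space of relations, and its complex $C'$ is obtained by omitting one factor.
Hence $H_\rho(C)$ surjects onto the kernel of $(\xi_\gamma,\zeta_\gamma)\colon H^2\to H$, where $H=H_{\rho-1}(C')$.
For $\rho\le k+1$ this kernel lies in polynomial degree zero.
It contains $(\zeta_\gamma h,-\xi_\gamma h)$ for all $h\in H$, so $\xi_\gamma$ and $\zeta_\gamma$ kill $H$.
The kernel is then all of $H^2$, and $H$ lies in polynomial degree zero.

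Suppose that a shortest circuit has size $s\le k+2$, and contract $s-2$ of its elements.
We get a $0$-regular list of non-zero vectors, two of which are proportional.
Their classes $\theta$ are proportional, contradicting \eqref{eq:tor} for $q=1$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
Let $D_\gamma$ be the disjoint union of the divisors of direction $\gamma$, and put $D_I=\bigcap_{\gamma\in I}D_\gamma$.
By Lemma~\ref{lem:contr}, a layer of rank $q\le k+1$ lies on exactly $q$ divisors.
Let $F_I$ be the space of functions on $\pi_0(D_I)$.
Then, for $q\le k+1$,
\[A^{\bullet,q}=\bigoplus_{|I|=q}\Lambda/(x_\gamma,y_\gamma\mid\gamma\in I)\otimes F_I\,\omega_I .\]
After rescaling the $\omega_\gamma$, the differential is a signed sum of the maps $\theta_\gamma\otimes\av_\gamma$.
Here $\av_\gamma$ is the average along the fibres of $\pi_0(D_I)\to\pi_0(D_{I\setminus\gamma})$.

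Let $L$ be a component of $D_{I\setminus\{\gamma,\delta\}}$.
A component of $L\cap D_\gamma$ and a component of $L\cap D_\delta$ meet in a positive number of components, and this number does not depend on the pair.
So the averages commute with each other and with the pullbacks in the other directions.
It follows that $F_I=\bigoplus_{J\subset I}P_J$, where $P_J\subset F_J$ is the common kernel of the $\av_\gamma$ with $\gamma\in J$.
In the rows $q\le k+1$ we obtain an isomorphism of complexes
\[A\simeq\bigoplus_JP_J\,\omega_J\otimes K(\Gamma/J).\]

Let $\bar A$ be the quotient of $A$ by the differential ideal generated by all $\omega_\gamma$ and $\theta_\gamma$.
Its differential is zero, since every Gysin map is divisible by some $\theta_\gamma$.
In the rows above, $A\to\bar A$ is induced by the projections $K(\Gamma/J)\to H_0(K(\Gamma/J))$.
By Lemma~\ref{lem:contr}, \eqref{eq:reg} and \eqref{eq:tor}, the groups $H_q(K(\Gamma/J))$ with $q\ge1$ vanish in degrees at most $k+1-|J|$.
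Hence $A\to\bar A$ is bijective on $H^{\le k+1}$.
The zig-zag $A\to\bar A\leftarrow H^\bullet(A)$ proves $k$-formality.
\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
Let $f\colon\M\to A$ be the $1$-minimal model.
Transporting $f$ along the zig-zag gives a $1$-isomorphism $g\colon\M\to H^\bullet(A)$, and $H^j(f)$ and $H^j(g)$ have the same kernel for $j\le k+1$.
The image of $H^\bullet(g)$ is the subalgebra $H'$ generated by $H^1(A)$.
So in these degrees $H^j(\M)$ is spanned by that kernel and by products of classes of degree one, whence
\begin{equation}\label{eq:image}
\operatorname{im}H^j(f)=H'^{\,j}\qquad(j\le k+1).
\end{equation}
Put $H''=H'/H'^{>k+1}$.
Composing $g$ with the automorphism $H(f)H(g)^{-1}$ of $H''$, we get a $1$-isomorphism $\M\to H''$ that agrees with $f$ on $H^1$.

Let $\omega_i\in A^{0,1}$ be the generator of $D_i$.
Choose one divisor in each direction, and now write $\omega_\gamma$ for its generator.
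Sending each $\omega_i$ to the $\omega_\gamma$ of its direction preserves cycles and boundaries in the row $q=1$.
Thus $H_1(K(\Gamma))$ is a retract of the $\Lambda$-module $H^{\bullet,1}(A)$.

\emph{Relations of degree zero.}
We use an infinitesimal Alexander invariant; compare \cite{DPS,Suciu}.
Suppose $\sum c_\gamma\theta_\gamma=0$, that is $\sum c_\gamma\alpha_\gamma\otimes\alpha_\gamma=0$, and put $e=\sum c_\gamma\omega_\gamma$.
For $C=\M,A,H''$ let $C[\xi]=C\otimes\Sym U$, with generators $\xi_u$ of degree zero and $d\xi_u=x_u$.
Filtering by polynomial degree shows that the two $1$-isomorphisms identify the three spaces $H^1(C[\xi])$.
They do so compatibly with $e$ and with the derivations $\partial_w$, for $w\in U^*$.

Choose $w$ with all $w(\alpha_\gamma)\neq0$, and fix $s\ge m$.
The element
\[\sum_\gamma\frac{c_\gamma}{w(\alpha_\gamma)^s}\Big(\frac{\xi_\gamma^s}{s!}\,\omega_\gamma-\frac{\xi_\gamma^{s+1}}{(s+1)!}\,y_\gamma\Big)\]
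is a cocycle of $A[\xi]$, and $\partial_w^s$ sends it to $e-\sum c_\gamma\xi_\gamma y_\gamma=e$.
Hence some cocycle of $H''[\xi]$ is sent by $\partial_w^s$ to $e$ plus a coboundary.

Let $\sum_ih_i\omega_i$ be its component in $H^{0,1}(A)\otimes\Sym U$.
Then $\sum h_i\otimes d\omega_i=0$ and $\sum(\partial_w^sh_i)\omega_i=e$.
Since $H^{1,1}(A)\subset A^{1,1}=\bigoplus_iH^1(D_i)\omega_i$, the cocycle condition forces $h_i$ to be a polynomial in $\xi_{\alpha_i}$ alone.
Taking the terms of polynomial degree $s$ gives
\[\sum_\gamma c_\gamma\,w(\alpha_\gamma)^{-s}\,\xi_\gamma^s\otimes\theta_\gamma=0 .\]
The powers $\xi_\gamma^s$ are linearly independent because $s\ge m$.
So all the $c_\gamma$ vanish.

\emph{Relations of degree $1\le p\le k$.}
Such a relation gives a cocycle $\sum a_\gamma\omega_\gamma$ of $\Lambda\otimes\bigwedge(\omega_\gamma)$.
This is a Sullivan algebra generated in degree one, so its map to $A$ factors through $\M$ up to homotopy.
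By \eqref{eq:image}, the class of the cocycle lies in $\Lambda^p\cdot H^{0,1}(A)$.
The retraction onto $H_1(K(\Gamma))$ kills $H^{0,1}(A)$, by the previous case.
So the class vanishes in $H_1(K(\Gamma))$, which is $(b)$.
\end{proof}

\subsection{Directions in general position}
The next bound is the one found by Green and Lazarsfeld \cite{GL} for the property $N_k$ of finite sets of points.

\begin{prop}\label{prop:GL}
Suppose that $\Gamma$ has rank $r$, that any $r$ directions are independent, and that $m\le2r-1-k$.
Then $M(\A)$ is $k$-formal.
\end{prop}

\begin{proof}
We may assume $c=\dim N=m-r>0$.
Let $S=\C[N\otimes\C^2]$, with homogeneous maximal ideal $\mathfrak m$, and let $F=T\otimes S$ be the complex with fibre $(T,z)$ at $z$.
If exactly $i$ components $z_\gamma\in\C^2$ vanish, this fibre has no cohomology below degree $m-i$.
Outside the origin, general position implies that this happens in codimension $2i$.
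By Lemma~\ref{lem:acyclic}, applied to the localizations of $S$ away from $\mathfrak m$, the module $H^j(F)$ has finite length for $j<m$.

Hence the local cohomology $H^j_{\mathfrak m}(F)$ embeds in $H^j(F)$ for $j\le m$.
On the other hand, by local duality,
\[H_{\mathfrak m}^{\rho+2c}(F)=H^\rho\big(T\otimes H^{2c}_{\mathfrak m}(S)\big)=\bigoplus_{q\ge0}\Tor_q^{\Lambda_N}(T,\C)_{\rho+q}.\]
Grade $F$ by the degree in $T$ minus the polynomial degree.
The $q$-th summand lies in degree $\rho+2c+q$, while $H^{\rho+2c}(F)$ lies in degrees at most $\rho+2c$.
So the summands with $q\ge1$ vanish for $\rho\le m-2c=2r-m$.
This gives \eqref{eq:reg}.
\end{proof}

\begin{example}
The graphic arrangement of a cycle of length $k+3$ is $k$-formal by Proposition~\ref{prop:GL}.
It is not $(k+1)$-formal by Lemma~\ref{lem:contr}.
So every degree of formality occurs.
\end{example}

We leave two problems open. In both, the condition is necessary by the results above.

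\begin{question}
Does a split divisor have formal complement when its components are smooth and meet locally like hyperplanes?
\end{question}

\begin{question}
Is the elliptic arrangement of every graph of girth at least $k+3$ a $k$-formal space?
\end{question}

\end{document}
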